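\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ol}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Ordered curvatures and symmetry]{Ordered curvatures and symmetry\\ of closed hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed $\C^2$ weakly $m$-convex hypersurface in $\R^{n+1}$ has a hyperplane of symmetry orthogonal to a direction $e$, if it is transversal to its chords parallel to $e$ and its $m$th mean curvature is ordered along them. This establishes a conjecture of Li in full, under weaker hypotheses, and contains the theorems of Li--Yan--Yao and Ghomi. A second conjecture of Li concerns general elliptic functions of the principal curvatures. We prove it for $\C^3$ convex hypersurfaces, and give smooth nonconvex counterexamples for every $n\geq3$.
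\end{abstract}

\subjclass[2020]{Primary 53A07, 53C45; Secondary 35J60, 35B50, 52A20.}
\keywords{Higher mean curvatures, Alexandrov's theorem, G{\aa}rding cone, Flux formula, Comparison principle, Curvature quotient.}

\maketitle

\section{Introduction}
Spheres are the only closed connected embedded hypersurfaces $M\subset\R^{n+1}$ on which one of the elementary symmetric functions $\sigma_m$ of the principal curvatures $\kappa=(\kappa_1,\dots,\kappa_n)$ is constant \cite{alexandrov,ros}. Li--Nirenberg \cite{ln1,ln2} asked for a version of this fact in a single direction $e$: if the curvature at the top of each chord parallel to $e$ does not exceed the curvature at the bottom, is $M$ symmetric? They found that an extra hypothesis is needed, and proposed \emph{Condition S}: every tangent hyperplane parallel to $e$ supports $M$. For $\sigma_1$, Li--Yan--Yao \cite{lyy} proved that this is enough, and so is their \emph{Condition S$'$}, in which the hyperplanes are replaced by exterior tangent cylinders of a fixed radius. Li \cite[Conj.~2]{li} conjectured the same for $\sigma_m$, when $\kappa$ lies in the cone
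$$
\Gamma_m:=\{\sigma_1>0,\dots,\sigma_m>0\},
$$
and Ghomi \cite{ghomi} recently obtained the symmetry for all convex $M$. Our first result proves the whole conjecture.

Throughout, $M$ is closed, connected and embedded, and $G$ is the bounded open set which it encloses. A \emph{chord} is a segment parallel to $e$ with endpoints on $M$ and all other points in $G$. We say that $M$ has \emph{transversal chords} if no chord is tangent to $M$ at an endpoint. A function on $M$ is \emph{ordered} if its value at $p$ is at most its value at $q$, whenever $p$, $q$ are the endpoints of a chord and $\ip{p-q}{e}>0$.

\begin{theorem}\label{thm:main}
Let $M\subset\R^{n+1}$ be a $\C^2$ hypersurface with transversal chords, and $1\leq m\leq n$. If $m\geq2$, assume that $\sigma_1,\dots,\sigma_m\geq0$ on $M$. If $\sigma_m$ is ordered, then $M$ has a hyperplane of symmetry orthogonal to $e$.
\end{theorem}

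Under Condition S or S$'$, the tangent lines parallel to $e$ miss $G$, so the chords are transversal. Thus Theorem \ref{thm:main} contains Li's conjecture and the main theorems of \cite{lyy,ghomi}. It is stronger even for $m=1$, since we require no exterior cylinders, and a line may contain several chords. Transversality cannot be dropped, by the example in \cite[Fig.~4]{ln1}. Nor can the sign condition be dropped when $m$ is even: take a symmetric convex body with flat top and bottom, and add the same small bump function to the heights of both faces.

Li \cite[Conj.~3]{li} further conjectured that $\sigma_m$ may be replaced by any concave elliptic curvature function. Here an \emph{elliptic curvature function} for $M$ is a symmetric $\C^2$ function $f$, with all $\partial f/\partial\kappa_i>0$, on a symmetric convex open set $\Gamma\subset\R^n$ containing $\kappa(M)$. For smooth convex $M$ and concave $f$, Li--Nirenberg \cite[Thm.~2]{ln2} obtained the symmetry when all tangent lines parallel to $e$ have finite order of contact. We remove the assumptions of concavity and finite order.

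\begin{theorem}\label{thm:convex}
Let $M\subset\R^{n+1}$ be a $\C^3$ convex hypersurface, and $f$ be an elliptic curvature function for $M$. If $f(\kappa)$ is ordered, then $M$ has a hyperplane of symmetry orthogonal to $e$.
\end{theorem}

Theorem \ref{thm:local} below extends this to a class of nonconvex hypersurfaces, which includes those considered in \cite{ln2}. Condition S, however, does not suffice:

\begin{theorem}\label{thm:example}
Let $1\leq l<m\leq n-1$. There exists a $\C^\infty$ hypersurface $M\subset\R^{n+1}$, satisfying Condition S and $\kappa(M)\subset\Gamma_m$, on which $\sigma_m/\sigma_l$ is ordered, but which has no hyperplane of symmetry orthogonal to $e$.
\end{theorem}

In these examples the ordering holds for all pairs of points on a line parallel to $e$. Since $(\sigma_m/\sigma_l)^{1/(m-l)}$ is elliptic and concave on $\Gamma_m$ \cite{trudinger}, they disprove \cite[Conj.~3]{li} for every $n\geq3$. We do not decide that conjecture for general nonconvex surfaces in $\R^3$, or for convex hypersurfaces which are only $\C^2$.

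Ghomi's proof relies on mixed volumes and Steiner symmetrization, and hence on convexity. We work instead on the space of chords, where we must show that the sum $w$ of the heights of the two endpoints is constant. We express the difference of the two values of $\sigma_m$ as the divergence of a vector field $X$, obtained by turning one normal into the reflection of the other. The sign of $\ip{X}{\nabla w}$ is governed by $\sigma_{m-1}$ of the intersections of $M$ with its reflected copies. For $m=1$, this is the field which Li--Yan--Yao \cite{lyy} tested against a cutoff of $w$, and which underlies the uniqueness theory of capillary graphs \cite{concus-finn,giusti}. The main difficulty is that $X$ may be unbounded for $m\geq2$, while the set where $M$ is parallel to $e$ may be very irregular. Sections \ref{sec:chords} and \ref{sec:vanishing} show that nevertheless no flux escapes through this set. The three theorems are then proved in Sections \ref{sec:main}, \ref{sec:convex} and \ref{sec:example}. For general $f$ the divergence structure holds only up to a drift term. Convexity allows us to absorb that term, whereas in the counterexamples it accumulates along an infinite spiral.

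\section{Preliminaries: The Space of Chords}\label{sec:chords}
Write points of $\R^{n+1}$ as $(x,z)\in\R^n\times\R$, with $e=(0,1)$ the \emph{vertical} direction, and let $\pi$ be the projection onto $\R^n=e^\perp$. Let $N$ be the outward unit normal of $M$, $S:=dN$ be its shape operator, and
$$
a:=\ip{N}{e}.
$$
The letters $C$, $c$ denote positive constants which may change from line to line.

Suppose that $M$ is $\C^2$ and has transversal chords, and let $\Omega$ be the set of all chords. Passing to the upper, or lower, endpoint identifies $\Omega$ with $\{a>0\}$, or $\{a<0\}$. By transversality, $M$ is a graph near both ends of a chord, and the nearby vertical segments between these two graphs are again chords. So $\Omega$ is a manifold, both identifications are diffeomorphisms, and $\pi$ induces a local diffeomorphism $\Omega\to\R^n$. We use this map as a local coordinate $x$, and take $dx$, $\nabla$ and $\dv$ on $\Omega$ in the Euclidean sense. The map $G\to\Omega$ which sends a point to its chord is continuous and onto. Hence $\Omega$ is connected.

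Let $M_0:=M$, and $M_1$ be the reflection of $M$ in $e^\perp$. The chords of both are indexed by $\Omega$. For $i=0,1$, let $p_i=(x,u_i)\colon\Omega\to M_i$ be the upper endpoint, and $N_i$, $S_i$, $a_i$ be the values of $N$, $S$, $a$ for $M_i$ at $p_i$. Thus $N_i=a_i(-\nabla u_i,1)$, and
\begin{equation}\label{eq:du}
du_i(\pi Y)=\ip{Y}{e}-\ip{Y}{N_i}/a_i,\qquad Y\in\R^{n+1}.
\end{equation}
The sets $\{a_i\geq\delta\}$ are compact for $\delta>0$, and $dx/a_i$ is the area element of $M_i$. Put
$$
w:=u_0-u_1,\qquad \theta:=|N_0-N_1|,\qquad \Omega_\epsilon:=\{w>\sup w-\epsilon\}.
$$
The midpoint of a chord of $M$ has height $w/2$. So $M$ has the desired symmetry if and only if $w$ is constant. For this it is enough that $\nabla w=0$ on some $\Omega_\epsilon$, since then a nonempty level set of $w$ is both open and closed.

In Section \ref{sec:convex} we will also let $M_0$ be the image of $M$ under a diffeomorphism of $\R^{n+1}$ which maps each vertical line increasingly onto itself. Its chords are still transversal and indexed by $\Omega$, and this section and the next apply without change.

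\begin{lemma}\label{lem:normals}
$\theta^2\leq C(\sup w-w)$ on $\Omega$.
\end{lemma}

\begin{proof}
Choose $r>0$ so that $M_0$ and $M_1$ have interior and exterior tangent balls of radius $r$ at all points. Fix $x\in\Omega$ with $\theta>0$, and set $v:=(N_1-N_0)/\theta$. Then $\ip{v}{N_1}=-\ip{v}{N_0}=\theta/2$, so
$$
|sv+rN_0|^2=|sv-rN_1|^2=r^2+s^2-rs\theta.
$$
Hence, for $0<s\leq s_0:=r\theta/2$, the point $p_0+sv$ lies in the open interior ball of $M_0$ at $p_0$, and $p_1+sv$ lies in the open exterior ball of $M_1$ at $p_1$. Let $x_s\in\Omega$ be the chord of $M_0$ through $p_0+sv$. This is a continuous path issuing from $x$. Since $p_0+s_0v$ is at distance at least $r\theta^2/8$ from the boundary of its ball,
$$
u_0(x_{s_0})\geq u_0(x)+s_0\ip{v}{e}+r\theta^2/8.
$$
The function $u_1(x)+s\ip{v}{e}-u_1(x_s)$ vanishes at $s=0$, with positive derivative by \eqref{eq:du}. It has no zero in $(0,s_0]$, because there $p_1+sv\notin M_1$. So it is positive at $s_0$, and we obtain $w(x_{s_0})\geq w(x)+r\theta^2/8$.
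\end{proof}

From now on, whenever we write $\Omega_\epsilon$, we take $\epsilon$ so small that $\theta\leq1$ on this set.

\section{The Vanishing Principle}\label{sec:vanishing}
To control both hypersurfaces at once, we equip $\Omega$ with the metric
$$
g:=|dx|^2+du_0^2+du_1^2,
$$
induced by the injective immersion $P:=(x,u_0,u_1)\colon\Omega\to\R^{n+2}$. Since $|dp_i(v)|\leq|v|_g$, every $\C^1$ function on $M_i$ pulls back to a function with $g$-bounded differential. In particular $|dN_i|_g\leq C$. Let $J\,dx$ be the volume element of $g$, and set
$$
\alpha:=a_0+a_1,\qquad \beta:=|N_0\wedge N_1|,\qquad \mu:=\frac1{a_0}+\frac1{a_1}=\frac{\alpha}{a_0a_1}.
$$
Then $\int_\Omega\mu\,dx<\infty$. We have
\begin{gather*}
J^2=1+|\nabla u_0|^2+|\nabla u_1|^2+|\nabla u_0\wedge\nabla u_1|^2,\\
\beta^2/(a_0a_1)^2=|\nabla u_0-\nabla u_1|^2+|\nabla u_0\wedge\nabla u_1|^2.
\end{gather*}
It follows that $J\leq\mu+\beta/(a_0a_1)\leq4J$, or equivalently
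\begin{equation}\label{eq:J}
\alpha J\leq(\alpha+\beta)\mu\leq4\alpha J.
\end{equation}

\begin{lemma}\label{lem:cutoff}
There are compactly supported $\C^1$ functions $\eta_j\colon\Omega\to[0,1]$ such that $\eta_j\to1$ pointwise, and $\int_\Omega\alpha\,|d\eta_j|_g\,J\,dx\to0$.
\end{lemma}

\begin{proof}
Let $\rho:=(\alpha^2+\beta^2)^{1/2}$, which is a positive $\C^1$ function with $|d\rho|_g\leq C$. We claim that $\{\rho\geq\delta\}$ has finite $g$-volume for each $\delta>0$. The image of $P$ lies in the intersection of the $\C^2$ hypersurfaces
$$
Y_i:=\{(x,z_0,z_1)\mid(x,z_i)\in M_i\}\subset\R^{n+2},
$$
whose normals are $(\pi N_0,a_0,0)$ and $(\pi N_1,0,a_1)$. These are parallel only if $a_0=a_1=0$ and $N_0=\pm N_1$. So the closure of $P(\{\rho\geq\delta\})$ is a compact subset of the $n$-dimensional submanifold along which $Y_0$ and $Y_1$ meet transversally. This proves the claim.

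Let $\chi\colon\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $0<\delta'<\delta$, the function $\eta:=\chi(\rho/\delta)\chi(\alpha/\delta')$ has compact support. By \eqref{eq:J}, $\alpha J\leq4\delta\mu$ where $\rho\leq2\delta$. Therefore
$$
\int_\Omega\alpha\,|d\eta|_g\,J\,dx
\leq
C\int_{\{\rho\leq2\delta\}}\mu\,dx+C\int_{\{\rho\geq\delta,\ \alpha\leq2\delta'\}}J\,dx.
$$
By dominated convergence the first term tends to $0$ with $\delta$. For fixed $\delta$, the second tends to $0$ with $\delta'$, by the claim. So we may take $\delta=1/j$, and $\delta'$ sufficiently small.
\end{proof}

\begin{proposition}\label{prop:vanishing}
Let $X$ be a continuous vector field on $\Omega_\epsilon$. Suppose that, for a constant $C_0\geq 0$,
$$
|X|_g\leq C_0\,\alpha J,\qquad \ip{X}{\nabla w}\geq0,\qquad \dv X\geq-C_0\ip{X}{\nabla w},
$$
the last in the sense of distributions. Then $\ip{X}{\nabla w}=0$ on $\Omega_\epsilon$.
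\end{proposition}

\begin{proof}
Fix $t_0>\sup w-\epsilon$, and let $\phi(t):=\max\{\exp((C_0+1)(t-t_0))-1,0\}$. Then $\phi'\geq C_0\phi+1$ for $t>t_0$. The function $\eta_j\phi(w)$ is nonnegative, locally Lipschitz, and compactly supported in $\Omega_\epsilon$. Testing the last hypothesis with it gives
$$
\int_{\{w>t_0\}}\eta_j\ip{X}{\nabla w}\,dx
\leq
-\int_{\Omega_\epsilon}\phi(w)\,d\eta_j(X)\,dx
\leq
C\int_\Omega\alpha\,|d\eta_j|_g\,J\,dx.
$$
By Lemma \ref{lem:cutoff} and Fatou's lemma, $\ip{X}{\nabla w}=0$ on $\{w>t_0\}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
We first construct the field $X$ and determine its sign. This settles the case $\kappa(M)\subset\Gamma_m$. A further argument then covers the boundary of the cone.

\subsection{The flux}
On $\Omega_\epsilon$, join the normals by the arc of great circle
$$
\nu_t:=\frac{(1-t)N_0+tN_1}{|(1-t)N_0+tN_1|},\qquad0\leq t\leq1.
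$$
The denominator is at least $1/2$, so $\dot\nu_t:=\partial\nu_t/\partial t$ and $|d\nu_t|_g$ are bounded. For $\lambda\in\R$, let $\Phi_t(x):=x+\lambda\pi\nu_t(x)$, and define
$$
X^\lambda:=\int_0^1\adj(D\Phi_t)\,\pi\dot\nu_t\,dt,
$$
where $\adj$ denotes the adjugate matrix. This is a polynomial in $\lambda$. Let $X$ be its coefficient of $\lambda^{m-1}$. By Cramer's rule, for $v_1,\dots,v_{n-1}\in\R^n$,
\begin{multline}\label{eq:cramer}
\det(v_1,\dots,v_{n-1},X^\lambda)\\
=\int_0^1\det\big(v_1+\lambda\,d\nu_t(v_1),\dots,v_{n-1}+\lambda\,d\nu_t(v_{n-1}),\dot\nu_t,e\big)\,dt,
\end{multline}
where the determinants are taken in $\R^n$ and $\R^{n+1}$ respectively.

\begin{lemma}\label{lem:flux}
$\dv X=\sigma_m(S_1)-\sigma_m(S_0)$ in the sense of distributions, and $|X|_g\leq C\alpha J$.
\end{lemma}

\begin{proof}
For smooth families of maps, Piola's identity gives $\partial_t\det D\Phi_t=\dv(\adj(D\Phi_t)\dot\Phi_t)$. By local mollification in $x$, this remains true for our family in the weak sense. Hence $\lambda\dv X^\lambda=\det D\Phi_1-\det D\Phi_0$. Now $D(\pi N_i)=\pi\circ S_i\circ dp_i$ is conjugate to $S_i$, because $\pi$ inverts $dp_i$. So $\det D\Phi_i=\sum_k\lambda^k\sigma_k(S_i)$, which yields the first assertion.

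Next let $|\lambda|\leq1$, and choose $v_1,\dots,v_{n-1}$ to be $g$-orthonormal and $g$-orthogonal to $X^\lambda$. Then the left side of \eqref{eq:cramer} has absolute value $|X^\lambda|_g/J$. On the right, all columns are bounded. Moreover their components along $\nu_t$ are $O(\alpha)$, since $\ip{v_j}{N_i}=-a_i\,du_i(v_j)$ and $\ip{e}{N_i}=a_i$, while $d\nu_t(v_j)$ and $\dot\nu_t$ are orthogonal to $\nu_t$. Thus $|X^\lambda|_g\leq C\alpha J$ for $|\lambda|\leq1$, and the same bound follows for the coefficients.
\end{proof}

Consider a point where $\nabla w\neq0$, that is, $N_0\neq N_1$. Then $\Pi:=\{N_0,N_1\}^\perp$ is a hyperplane in both tangent spaces. Let $S_i^\Pi$ be the symmetric operator on $\Pi$ obtained by restricting the quadratic form of $S_i$, and put
$$
B_t:=\frac{(1-t)S_0^\Pi+tS_1^\Pi}{|(1-t)N_0+tN_1|}.
$$
We use the convention $\sigma_0:=1$.

\begin{lemma}\label{lem:sign}
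Where $\nabla w\neq0$, we have $\ip{\pi\dot\nu_t}{\nabla w}>0$ for $0<t<1$, and
$$
\ip{X}{\nabla w}=\int_0^1\sigma_{m-1}(B_t)\,\ip{\pi\dot\nu_t}{\nabla w}\,dt.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:du}, $\ip{\pi\dot\nu_t}{\nabla w}=\ip{\dot\nu_t}{N_1}/a_1-\ip{\dot\nu_t}{N_0}/a_0$. This is positive, since $\nu_t$ moves away from $N_0$ and toward $N_1$.

Let $v_1,\dots,v_{n-1}$ be a basis of $\ker dw$. Then $E_j:=dp_0(v_j)=dp_1(v_j)$ form a basis of $\Pi$. On the right side of \eqref{eq:cramer} we may replace $v_j+\lambda\,d\nu_t(v_j)$ by $E_j+\lambda\,d\nu_t(v_j)$, since $E_j-v_j$ is parallel to $e$. Furthermore $d\nu_t(v_j)\in\nu_t^\perp=\Pi\oplus\R\dot\nu_t$, so we may replace $d\nu_t(v_j)$ by its projection into $\Pi$, which is $B_tE_j$. The integrand thus becomes
$$
\det(I+\lambda B_t)\det(E_1,\dots,E_{n-1},\dot\nu_t,e)
=
\det(I+\lambda B_t)\det(v_1,\dots,v_{n-1},\pi\dot\nu_t).
$$
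Since $\det(v_1,\dots,v_{n-1},\cdot)$ is a nonzero multiple of $dw$, comparing coefficients of $\lambda^{m-1}$ completes the proof.
\end{proof}

\subsection{The nondegenerate case}
Let $(\kappa|i)$ denote $\kappa$ with its $i$th entry deleted. Recall that $\Gamma_m$ is a convex cone with closure $\ol\Gamma_m=\{\sigma_1,\dots,\sigma_m\geq0\}$, and that $\kappa\in\Gamma_m$ implies $(\kappa|i)\in\Gamma_{m-1}$ \cite{cns}. Also, the symmetric matrices whose eigenvalues lie in a given symmetric convex set form a convex set \cite{davis}. We write $S\in\Gamma_m$ if the eigenvalues $\kappa$ of $S$ lie in $\Gamma_m$. If a hyperplane $\Pi$ has unit normal $\xi$, expressed in an eigenbasis of $S$, then $\det(I+\lambda S^\Pi)=\ip{\adj(I+\lambda S)\xi}{\xi}$. So
\begin{equation}\label{eq:restriction}
\sigma_k(S^\Pi)=\sum_i\xi_i^2\,\sigma_k(\kappa|i).
\end{equation}
Hence $S\in\Gamma_m$ implies $S^\Pi\in\Gamma_{m-1}$, and likewise for the closed cones.

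Under the hypotheses of Theorem \ref{thm:main} it follows that $\sigma_{m-1}(B_t)\geq0$, so $\ip{X}{\nabla w}\geq0$. Since $\sigma_m$ is ordered, $\dv X\geq0$ by Lemma \ref{lem:flux}. Proposition \ref{prop:vanishing} and Lemma \ref{lem:sign} now give
\begin{equation}\label{eq:zero}
\sigma_{m-1}(B_t)=0\quad\text{for $0\leq t\leq1$, on}\quad U:=\Omega_\epsilon\cap\{\nabla w\neq0\}.
\end{equation}
If $m=1$, or $\kappa(M)\subset\Gamma_m$, then $\sigma_{m-1}(B_t)>0$. So $U$ is empty, and $M$ is symmetric. This already proves \cite[Conj.~2]{li}.

\subsection{The general case}
We need one algebraic fact.

\begin{lemma}\label{lem:algebra}
Let $m\geq2$, $S\in\ol\Gamma_m$, and $\sigma_{m-1}(S^\Pi)=0$ for some hyperplane $\Pi$. Then $S$ is positive semidefinite.
\end{lemma}

\begin{proof}
By \eqref{eq:restriction}, $\sigma_{m-1}(\kappa|i)=0$ for some $i$. Put $s_j:=\sigma_j(\kappa|i)$, so that $\sigma_j(\kappa)=s_j+\kappa_is_{j-1}$. Then $s_1,\dots,s_{m-1}\geq0$, and $s_m=\sigma_m(\kappa)\geq0$. Let $k\leq m-1$ be the first index with $s_k=0$. Newton's inequality gives $s_{k-1}s_{k+1}\leq0$, so $s_{k+1}=0$. The $s_j$ are the coefficients of the polynomial $\prod_{j\neq i}(t+\kappa_j)$, whose roots are real. By Rolle's theorem, a multiple root of the derivative of such a polynomial is also a root of the polynomial. Applying this repeatedly at $t=0$, we get $s_j=0$ for all $j\geq k$. Hence $\sigma_j(\kappa)=0$ for $j>m$, so all $\sigma_j(\kappa)$ are nonnegative. Thus $\prod_j(t+\kappa_j)$ has no positive root.
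\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to show that $U$ is empty when $m\geq2$. By \eqref{eq:zero} at $t=0,1$ and Lemma \ref{lem:algebra}, $S_0,S_1\geq0$ on $U$. So $u_0$ and $u_1$ are locally concave there. Moreover $B_{1/2}$ is semidefinite, and not definite by \eqref{eq:zero}. A nonzero vector $E$ in its kernel satisfies $\ip{S_0E}{E}=\ip{S_1E}{E}=0$. Hence at every point of $U$ there is a vector $v=\pi E\neq0$ with
\begin{equation}\label{eq:null}
dw(v)=0,\qquad D^2u_0(v,v)=D^2u_1(v,v)=0.
\end{equation}

Suppose that $x_0\in U$. Let $\Sigma$ be the $\C^2$ hypersurface $\{w=w(x_0)\}\cap U$, and set
\begin{gather*}
h(x):=u_0(x)+u_1(x)-\ip{\nabla u_0(x_0)+\nabla u_1(x_0)}{x},\\
K:=\{x\in\Omega\mid w,\ h,\ \nabla u_0,\ \nabla u_1\text{ take the same values at $x$ and $x_0$}\}.
\end{gather*}
Then $K\subset\Sigma$, and $K$ is compact, as a closed subset of $\{a_0\geq a_0(x_0)\}$. On a small open ball about $y\in K$, each $u_i$ lies below its tangent plane at $y$. So $h\leq h(x_0)$ on that ball. Where equality holds, both $u_i$ touch those planes, and so have the same gradients as at $y$. Consequently $K$ has a compact neighborhood $V$ in $\Sigma$ such that $h<h(x_0)$ on $V\setminus K$.

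For small $\delta>0$, the maximum of $h+\delta|x|^2$ over $V$ is therefore attained in the interior of $V$ relative to $\Sigma$. At that point there is a Lagrange multiplier $\lambda$ such that $D^2h+2\delta I-\lambda D^2w\leq0$ on $\ker dw$. By \eqref{eq:null} this gives $2\delta|v|^2\leq0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:convex}}\label{sec:convex}
For functions on $M$, let $\nabla$ and $\nabla^2$ be the intrinsic gradient and Hessian. With $e^\top:=e-aN$, we have $\nabla z=e^\top$, $\nabla^2z=-aS$, and $\nabla a=Se^\top$. Put
$$
k:=\ip{Se^\top}{e^\top}=\ip{\nabla a}{e}.
$$
We prove Theorem \ref{thm:convex} together with the following variant.

\begin{theorem}\label{thm:local}
Theorem \ref{thm:convex} also holds for $\C^4$ hypersurfaces with transversal chords, convex or not, such that
\begin{equation}\label{eq:LC}
k\geq-C\big(a+|\nabla a|^2\big)\qquad\text{on }\{a>0\}.
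\end{equation}
\end{theorem}

Condition LC of \cite{ln2} requires that, near each point of $\{a=0\}$, $M$ be the graph over its tangent plane of a function convex in the direction $e$. This excludes tangent chords, and gives $\ip{SE}{E}\geq0$ for a tangent vector $E=e^\top+O(|a|)$. So it implies \eqref{eq:LC}.

Write $F(S):=f(\kappa)$. Then $F$ is a $\C^2$ function on a convex set of symmetric matrices, and its gradient $F'(S)$ is diagonal in any orthonormal eigenbasis of $S$, with entries $f_i:=\partial f/\partial\kappa_i>0$ \cite{ball,davis}. Throughout this section $M_0$ and $M_1$ are $\C^3$, with principal curvatures in $\Gamma$.

\subsection{Strict ordering is impossible}
Extend $S_i$ to $\R^{n+1}$ by $S_iN_i=0$. On $\Omega_\epsilon$, let $R$ be the reflection in $(N_0+N_1)^\perp$, which exchanges $N_0^\perp$ and $N_1^\perp$. Since $S_1(N_0+N_1)=S_1(N_0-N_1)$, we have $RS_1R=S_1+O(\theta)$. Define
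$$
A:=\int_0^1F'\big((1-t)S_0+tRS_1R\big)\,dt\quad\text{on }N_0^\perp,\qquad AN_0:=N_0.
$$
Then
\begin{equation}\label{eq:linear}
F(S_1)-F(S_0)=\tr\big(A(S_1-S_0)\big)+O(\theta).
\end{equation}
Note that $A$ is a $\C^1$ function of $(N_0,N_1,S_0,S_1)$, and these data range in a compact set. So $A$ ranges in a compact set of positive definite matrices, and $|dA|_g\leq C$.

\begin{proposition}\label{prop:strict}
There are no $\epsilon,\delta>0$ such that $F(S_1)-F(S_0)\geq\delta a_0$ on $\Omega_\epsilon$.
\end{proposition}

\begin{proof}
Suppose otherwise. Let $h_A(Y):=\ip{AY}{Y}^{1/2}$, and set
$$
Z:=Dh_A(N_1)-Dh_A(N_0),\qquad X:=\pi Z.
$$
Thus $Z$ is the difference of the Cahn--Hoffman vectors \cite{hoffman-cahn} for a norm which varies with the chord. If $h$ is any positively $1$-homogeneous function, smooth away from the origin, Euler's relation gives
$$
\ip{Dh(N_1)-Dh(N_0)}{N_1}=h(N_1)-h(N_0)-\ip{Dh(N_0)}{N_1-N_0}=O(\theta^2),
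$$
and similarly with the indices exchanged. Apply this to $h_A$ and its derivatives with respect to the entries $A_{jl}$. By \eqref{eq:du},
\begin{equation}\label{eq:Z}
|X|_g+\sum_{j,l}\big|\pi(\partial Z/\partial A_{jl})\big|_g\leq C(\theta+\theta^2\mu).
\end{equation}
Since $\theta\leq1$, we have $\theta\leq2\beta$. So $|X|_g\leq C\alpha J$ by \eqref{eq:J}. Next,
$$
\ip{Z}{N_1}=\frac{h_A(N_0)h_A(N_1)-\ip{AN_0}{N_1}}{h_A(N_0)}\geq c\,\theta^2,
$$
because the Gram determinant of $N_0$, $N_1$ with respect to $A$ is at least $c\beta^2$. In the same way $\ip{Z}{N_0}\leq-c\,\theta^2$. So \eqref{eq:du} yields
\begin{equation}\label{eq:coercive}
\ip{X}{\nabla w}=\ip{Z}{N_1}/a_1-\ip{Z}{N_0}/a_0\geq c\,\theta^2\mu.
\end{equation}

We now compute $\dv X$. The operator $D^2h_A(N_i)$ takes values in $N_i^\perp$, where $dp_i\circ\pi$ is the identity. So, with $A$ held fixed, the divergence of $\pi Dh_A(N_i)$ is $\tr(D^2h_A(N_i)S_i)$. This equals $\tr(AS_i)+O(\theta)$, since $D^2h_A(N_0)=A-N_0\otimes N_0$. The remaining terms in $\dv X$ are $dA_{jl}(\pi\,\partial Z/\partial A_{jl})$, which are controlled by \eqref{eq:Z}. Hence, by \eqref{eq:linear},
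$$
\dv X\geq\delta a_0-C\theta-C\theta^2\mu\geq-\Big(\frac{C^2}{4\delta}+C\Big)\theta^2\mu.
$$
By \eqref{eq:coercive}, Proposition \ref{prop:vanishing} applies, and $\theta=0$ on $\Omega_\epsilon$. But then $S_0=S_1$ there, contrary to our assumption.
\end{proof}

\subsection{Vertical displacements}
For a function $\psi$ on an open subset of $M$, let $S^\psi$ be the shape operator of the hypersurface parametrized by $p\mapsto p+\psi(p)e$. Define
$$
L\psi:=a\tr\big(F'(S)\nabla^2\psi\big)+2\ip{F'(S)\nabla a}{\nabla\psi}.
$$
For a function $\chi$ of one variable,
\begin{equation}\label{eq:chain}
L(\chi\circ\psi)=\chi'L\psi+\chi''a\ip{F'(S)\nabla\psi}{\nabla\psi}.
\end{equation}
The next lemma linearizes $F$, with an error which degenerates together with $a$.

\begin{lemma}\label{lem:displacement}
At points where $a>0$ and $|\nabla\psi|+|\nabla^2\psi|\leq c$,
$$
\Big|F(S^\psi)-F(S)+\frac{L\psi}{1+\ip{\nabla\psi}{e}}\Big|
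\leq
C\big(a+|k|+|\nabla a|^2\big)|\nabla\psi|^2+Ca|\nabla^2\psi|^2,
$$
and the eigenvalues of $S^\psi$ are within $C(|\nabla\psi|+|\nabla^2\psi|)$ of those of $S$. The constants depend only on $M$ and $f$.
\end{lemma}

\begin{proof}
Put $q:=1+\ip{\nabla\psi}{e}$ and $\zeta:=\nabla\psi/q$. The vector $\widetilde N:=N-a\zeta$ is normal to the displaced hypersurface, with $|\widetilde N|^2=1+a^2|\zeta|^2$ and $\ip{\widetilde N}{e}=a/q$. So the new second fundamental form is $(S-a\nabla^2\psi/q)/|\widetilde N|$. We evaluate both fundamental forms on $v':=v-\ip{\zeta}{v}e^\top$, for $v$ tangent to $M$. The differential of the parametrization sends $v'$ to $v+a\ip{\zeta}{v}N$, whose squared length is $|v|^2+a^2\ip{\zeta}{v}^2$. Also
$$
\ip{Sv'}{v'}=\ip{Sv}{v}-2\ip{\zeta}{v}\ip{\nabla a}{v}+k\ip{\zeta}{v}^2.
$$
Hence $S^\psi$ has the eigenvalues of a symmetric operator
$$
S-T/q+O\big((a^2+|k|)|\nabla\psi|^2+a|\nabla\psi||\nabla^2\psi|\big),
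$$
where $T:=a\nabla^2\psi+\nabla a\otimes\nabla\psi+\nabla\psi\otimes\nabla a$. Since $\tr(F'(S)T)=L\psi$, and $|T|^2\leq C(a^2|\nabla^2\psi|^2+|\nabla a|^2|\nabla\psi|^2)$, Taylor's formula completes the proof.
\end{proof}

The use of a convex function of height as a barrier, and of the symmetry of $f$ to control the mixed terms, follows Li--Nirenberg \cite[Secs.~2--3]{ln2}.

\begin{lemma}\label{lem:barrier}
Let $M$ be as in Theorem \ref{thm:convex} or \ref{thm:local}. Then there are $\psi\in\C^3(M)$ and $\bar a>0$ such that $L\psi\geq c\,(a+|k|+|\nabla a|^2)$ on $\{0<a<\bar a\}$.
\end{lemma}

\begin{proof}
If $e_i$ are the components of $e^\top$ in an eigenbasis of $S$, then
$$
Lz=2\sum f_i\kappa_ie_i^2+O(a^2),\qquad k=\sum\kappa_ie_i^2,\qquad|\nabla a|^2=\sum\kappa_i^2e_i^2.
$$
For convex $M$ we get $Lz\geq ck-Ca^2$ and $|\nabla a|^2\leq Ck$. Since $|\nabla z|^2=1-a^2$, \eqref{eq:chain} shows that $\psi:=\exp(z)$ works.

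Now let $M$ be as in Theorem \ref{thm:local}. At a given point, choose $j$ with $|\kappa_j|$ minimal. As $f$ is symmetric and $\C^2$, $|f_i-f_j|\leq C|\kappa_i-\kappa_j|\leq2C|\kappa_i|$. So by \eqref{eq:LC},
$$
Lz\geq2f_jk-C(a+|\nabla a|^2)\geq c|k|-C(a+|\nabla a|^2)
$$
on $\{a>0\}$. Furthermore $La\geq c|\nabla a|^2-Ca$. Thus for a large constant $\lambda$, the function $\psi_0:=z+\lambda a$ satisfies $L\psi_0\geq c(|k|+|\nabla a|^2)-Ca$. Where $a=0$ we have $k\geq0$, for otherwise the vertical tangent line would contain a tangent chord. So $\ip{\nabla\psi_0}{e}=1+\lambda k\geq1$ there, and $|\nabla\psi_0|\geq1/2$ where $a$ is small. By \eqref{eq:chain}, $\psi:=\exp(\lambda'\psi_0)$ works for large $\lambda'$.
\end{proof}

\subsection{Reduction to strict ordering}

\begin{proof}[Proof of Theorems \ref{thm:convex} and \ref{thm:local}]
By hypothesis $F(S_0)\leq F(S_1)$. Suppose that $w$ is not constant. If $P_i$ is the orthogonal projection onto $N_i^\perp$, then $S_i=-a_i(\pi P_i)^{T}D^2u_i\,(\pi P_i)$. So \eqref{eq:linear} gives
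$$
0\leq a_0\tr\big((\pi P_0)A(\pi P_0)^{T}D^2w\big)+O(|\nabla w|),
$$
locally uniformly in $\Omega_\epsilon$. By the strong maximum principle, $w$ does not attain its supremum. Let $\psi$ and $\bar a$ be as in Lemma \ref{lem:barrier}. Since $\{a_0\geq\bar a\}$ is compact, we may choose $\epsilon$ so that $a_0<\bar a$ on $\Omega_\epsilon$.

Extend $\psi$ to a compactly supported $\C^3$ function on $\R^{n+1}$. For small $\delta>0$, the map $p\mapsto p+\delta\psi(p)e$ is a diffeomorphism which is increasing on each vertical line. Let $\widetilde M_0$ be the image of $M$, and mark the quantities associated with the pair $\widetilde M_0$, $M_1$ by a tilde. Then $\widetilde w=w+\delta\psi\circ p_0$. So for small $\delta$ we have $\widetilde\Omega_{\epsilon/2}\subset\Omega_\epsilon$, the principal curvatures of $\widetilde M_0$ lie in $\Gamma$, and $\widetilde a_0\leq2a_0$ by the formula for $\widetilde N$ above. By Lemmas \ref{lem:displacement} and \ref{lem:barrier}, on $\widetilde\Omega_{\epsilon/2}$,
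$$
F(S_1)-F(\widetilde S_0)\geq F(S_0)-F(\widetilde S_0)\geq(c\delta-C\delta^2)\big(a+|k|+|\nabla a|^2\big)\circ p_0\geq\frac{c\delta}{4}\,\widetilde a_0,
$$
once $\delta$ is small. This contradicts Proposition \ref{prop:strict}.
\end{proof}

\section{Proof of Theorem \ref{thm:example}}\label{sec:example}
Let $f:=\sigma_m/\sigma_l$ on $\Gamma_m$, where $1\leq l<m\leq n-1$. We will cap off a cylinder $\Sigma\times[-2,0]$ symmetrically, so that the operator $L$ has a bounded nonconstant subsolution on the upper cap, and then displace that cap. To this end we concentrate $a$ along a spiral, which converges to a closed curve in $\Sigma\times\{0\}$ around which the drift of $L$ circulates.

\subsection{The cylinder}
Let $\Sigma\subset\R^n$ be a smooth closed hypersurface with positive principal curvatures. The curvatures of $\Sigma\times\R$ lie in $\Gamma_m$, since $m\leq n-1$. On this cylinder $F'(S)=A\oplus A_e$, where $A$ is a positive operator on $T\Sigma$ and $A_e$ is a positive function on $\Sigma$. Let $h:=\ip{A_eA^{-1}\cdot}{\cdot}$, a Riemannian metric on $\Sigma$. Then
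\begin{equation}\label{eq:P}
\mathcal P\psi:=A_e^{-1}\tr\big(F'(S)\nabla^2\psi\big)=\Delta_h\psi+\omega(\nabla^h\psi)+\psi_{zz}
\end{equation}
for a smooth $1$-form $\omega$ on $\Sigma$.

\begin{lemma}\label{lem:circulation}
We may choose $\Sigma$ so that $\omega$ is not closed.
\end{lemma}

\begin{proof}
Identify vectors and $1$-forms by the induced metric of $\Sigma$, and put $\hat A:=A/A_e$. We have $\tr(\hat A\nabla^2\psi)=\dv(\nabla^h\psi)-\ip{\dv\hat A}{\nabla\psi}$, and $\dv(\nabla^h\psi)-\Delta_h\psi$ is the derivative along $\nabla^h\psi$ of the logarithm of the ratio of the two volume elements. So $\omega\equiv-\hat A^{-1}\dv\hat A$ modulo exact forms. Multiplying $\hat A$ by a positive function changes the right side by an exact form. Now $\sigma_lA=T_m-fT_l$, where the Newton tensors $T_j:=\partial\sigma_j/\partial S$ of $\Sigma$ are divergence free \cite{reilly}. Hence
$$
\omega\equiv W\nabla f,\qquad W:=(T_m-fT_l)^{-1}T_l,
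$$
where $f$ is viewed as a function on $\Sigma$. If $\kappa\in\R^{n-1}$ are the curvatures of $\Sigma$, the eigenvalues $W_i$ of $W$ satisfy $1/W_i=\sigma_{m-1}(\kappa|i)/\sigma_{l-1}(\kappa|i)-f$. Since $\sigma_{m-1}/\sigma_{l-1}$ is strictly increasing in each of its positive variables, $W_1\neq W_2$ whenever $\kappa_1\neq\kappa_2$.

Start with any $\Sigma$ having a point where $\kappa_1\neq\kappa_2$, with principal directions $E_1$, $E_2$. Near this point write $\Sigma$ as a graph over its tangent plane, toward the inward normal, in principal coordinates $y$. At the origin,
$$
d\omega(E_1,E_2)=(W_2-W_1)\nabla^2f(E_1,E_2)+\cdots,
$$
where the omitted terms depend only on the $3$-jet of the graph. Add $ty_1^3y_2$, times a cutoff function, to the graph. The $3$-jet is unchanged, while $f$ changes by $6tf_1y_1y_2+O(|y|^3)$. So $d\omega(E_1,E_2)$ changes by $6tf_1(W_2-W_1)$, and is nonzero for some arbitrarily small $t$.
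\end{proof}

By Stokes' theorem there is an oriented simple closed curve $\gamma\subset\Sigma$ with $\int_\gamma\omega>0$. After dilating $\Sigma$, we may assume that $\gamma$ has $h$-length $2\pi$. Parametrize it by $h$-arclength $s$, and put $b(s):=\omega(\gamma'(s))$. Since $b$ has positive mean, the function $\int_{-\infty}^s\exp(-\int_t^sb)\,dt$ is finite, positive and $2\pi$-periodic. A multiple $r(s)$ of it satisfies
\begin{equation}\label{eq:ode}
r'+br=c_0>0,\qquad\int_0^{2\pi}r\,ds=2\pi,
\end{equation}
with $c_0$ constant. Let $\varrho$ be the $h$-distance from $\gamma$, and extend $s$ to a tubular neighborhood $\{\varrho<3\varrho_0\}$ by nearest point projection. In the rest of this subsection and the next, gradients and inner products refer to $h+dz^2$. By the Gauss lemma $\ip{\nabla s}{\nabla\varrho^2}=0$. Also $\Delta_hs=0$ on $\gamma$, because $s$ is constant on normal geodesics and the acceleration of $\gamma$ is normal. Hence
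\begin{equation}\label{eq:fermi}
|\nabla s|^2=1+O(\varrho),\qquad\mathcal Ps=b(s)+O(\varrho).
\end{equation}

\subsection{The spiral}
We work on $V:=\{\varrho<\varrho_0,\ 0<z<z_0\}\subset\Sigma\times\R$, and decrease $z_0$ whenever needed. Let $C_1:=\sup_V|\mathcal P\varrho^2|$, $B:=2C_1+8$, and $\Lambda:=C_1+B+4$. Define
\begin{gather*}
\varphi:=1/z-s,\qquad Q:=\varrho^2+Bz^4(1-\cos\varphi),\\
a_*:=\exp(-z^{-1/2})\,(Q+z^{14})^{-\Lambda}.
\end{gather*}
The spiral is the zero set of $Q$. Our model for $L/(aA_e)$ is
$$
\cL:=\mathcal P+2\ip{\nabla\log a_*}{\nabla\,\cdot\,}
=\mathcal P+\lambda\,\partial_z-\frac{2\Lambda}{Q+z^{14}}\ip{\nabla Q}{\nabla\,\cdot\,},
$$
where $\lambda=z^{-3/2}+O(1/z)$. Finally put $\xi:=z^4/(1+z^4)$, and
$$
\Theta:=\int_0^sr+\varphi-\big(1-\xi r(s)\big)\sin\varphi,\qquad
\tau:=(1-z)Q^2+\Theta^{-12}.
$$
By \eqref{eq:ode}, $\Theta$ is single valued, and $\Theta=1/z+O(1)$.

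\begin{lemma}\label{lem:spiral}
Let $\mathcal E:=z^{13}+Q+z^{-3/2}Q^2$. For small $z_0$, we have on $V$
$$
\cL\tau\leq-c\,\mathcal E,\qquad
\big(1+|\nabla\log a_*|\big)|\nabla\tau|^2+|\nabla^2\tau|^2\leq C\mathcal E.
$$
\end{lemma}

\begin{proof}
We first treat $Q$. We have
\begin{gather*}
Q_s=-Bz^4\sin\varphi,\qquad Q_z=-Bz^2\sin\varphi+4Bz^3(1-\cos\varphi),\\
Q_{zz}=B\cos\varphi+O(z).
\end{gather*}
In particular $Q_z=O(z^2)$, $|\nabla Q|^2\leq CQ$, $|\nabla^2Q|\leq C$, and
$\mathcal PQ+\lambda Q_z\leq C_1+1+B\cos\varphi$.
Where $\cos\varphi\geq-1/2$ we have $1-\cos\varphi\leq2\sin^2\varphi$. So there $|Q_z|\geq Bz^2|\sin\varphi|/2$, and $|\nabla Q|^2\geq4\varrho^2+Q_z^2\geq Q$. Hence, on $\{Q\geq z^{14}\}$,
$$
\frac{\cL(Q^2)}{2Q}=\cL Q+\frac{|\nabla Q|^2}{Q}\leq C_1+1+B\cos\varphi-(\Lambda-1)\frac{|\nabla Q|^2}{Q}\leq-2,
$$
by the choice of $B$ if $\cos\varphi\leq-1/2$, and by the choice of $\Lambda$ otherwise. On $\{Q<z^{14}\}$ we still have $\cL(Q^2)\leq CQ$. Thus $\cL(Q^2)\leq-4Q+Cz^{14}$ on $V$, and
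\begin{equation}\label{eq:LQ}
\begin{split}
\cL\big((1-z)Q^2\big)&=(1-z)\cL(Q^2)-\lambda Q^2+O(z^2Q)\\
&\leq-2Q-\tfrac12z^{-3/2}Q^2+Cz^{14}.
\end{split}
\end{equation}

We turn to $\Theta$. Since $\xi/z^2=z^2(1-\xi)$,
\begin{align*}
\Theta_s&=(1-\xi)r-(1-\xi r)(1-\cos\varphi)+\xi r'\sin\varphi,\\
\Theta_z&=-z^2(1-\xi)r-z^{-2}(1-\xi r)(1-\cos\varphi)+\xi_zr\sin\varphi.
\end{align*}
Note that $|\sin\varphi|$ and $1-\cos\varphi$ are $O(z^{-2}\sqrt Q)$, and $1-\cos\varphi\leq z^{-4}Q$. So
\begin{align*}
\Theta_s&=r+O(z^4+z^{-2}\sqrt Q),&\Theta_{ss}&=r'+O(z^4+z^{-2}\sqrt Q),\\
\Theta_z&=O(z^2+z^{-4}\sqrt Q),&\Theta_{zz}&=O(z+z^{-6}\sqrt Q).
\end{align*}
Moreover $\Theta_s$ and $\Theta_{ss}$ are bounded, $|\nabla\Theta|\leq Cz^{-2}$, and $|\nabla^2\Theta|\leq Cz^{-4}$. The leading terms in $z^2\Theta_s+\Theta_z$ cancel, leaving $O(z\sqrt Q+z^{-6}Q)$. By \eqref{eq:fermi}, it follows that
\begin{align*}
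\ip{\nabla Q}{\nabla\Theta}
&=-Bz^2\sin\varphi\,(z^2\Theta_s+\Theta_z)+4Bz^3(1-\cos\varphi)\Theta_z+O(\varrho z^4|\sin\varphi|)\\
&=Q\cdot O(z+z^{-6}\sqrt Q).
\end{align*}
Next, by \eqref{eq:ode} and \eqref{eq:fermi},
$$
\mathcal P\Theta=|\nabla s|^2\Theta_{ss}+(\mathcal Ps)\Theta_s+\Theta_{zz}=c_0+O(z+z^{-6}\sqrt Q).
$$
Both $\lambda\Theta_z$ and $|\nabla\Theta|^2/\Theta$ are $O(z^{1/2}+z^{-6}\sqrt Q)$. Therefore
\begin{align*}
\cL(\Theta^{-12})&=-12\,\Theta^{-13}\big(\cL\Theta-13|\nabla\Theta|^2/\Theta\big)\\
&\leq-6c_0z^{13}+Cz^7\sqrt Q\leq-6c_0z^{13}+Q+Cz^{14}.
\end{align*}
Adding \eqref{eq:LQ} gives the first assertion. The second follows from
\begin{gather*}
|\nabla\tau|^2\leq C(Q^3+z^{22}),\qquad|\nabla^2\tau|^2\leq C(Q^2+z^{18}),\\
|\nabla\log a_*|\leq Cz^{-3/2}+C(Q+z^{14})^{-1/2}.\qedhere
\end{gather*}
\end{proof}

\subsection{The closed hypersurface}
Extend $a_*$ to a positive smooth function on $\Sigma\times(0,\infty)$, by multiplying the exponent $\Lambda$ by a cutoff function of $\varrho$ which equals $1$ for $\varrho\leq\varrho_0$ and vanishes for $\varrho\geq2\varrho_0$. Each derivative of $\log a_*$ is bounded by a power of $1/z$ near $z=0$, while $a_*$ decays faster than all powers of $z$. So $a_*$ remains smooth when we extend it by zero to $z\leq0$.

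Let $D$ be the convex domain bounded by $\Sigma$. As $\Sigma$ is positively curved, there is a smooth function $\rho$ on $\ol D$, with negative definite Hessian, which vanishes on $\Sigma$. Let $H(z)$ be smooth and convex, with $H=0$ for $z\leq1$ and $H'>0$ for $z>1$. The hypersurface $\{\rho(x)=H(z)\}$ is a capped half-cylinder. It is convex, with at least $n-1$ positive principal curvatures everywhere, so its curvatures lie in $\Gamma_m$.

In a collar of $\Sigma$ use the coordinates $(y,\rho)$, where $y\in\Sigma$ is the nearest point. Take $H(3)$ so small that $\{\rho\leq H(3)\}$ lies in the collar. For $z\leq3$, replace the above hypersurface by
$$
\rho=\mathcal U(y,z):=H(z)+\delta\,\eta(z)\,|\nabla\rho(y)|\int_0^za_*(y,t)\,dt,
$$
where $\eta$ is a cutoff function with $\eta=1$ for $z\leq2$ and $\eta=0$ for $z\geq5/2$. Fix $\delta>0$ so small that $\mathcal U_z>0$ for $0<z\leq3$, and the curvatures stay in $\Gamma_m$. Let $M$ be the union of the part $z\geq-1$ of this hypersurface with its reflection in $\{z=-1\}$. Then $M$ consists of the wall $\Sigma\times[-2,0]$ and two symmetric caps, which are smooth graphs over $D$.

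\begin{proof}[Proof of Theorem \ref{thm:example}]
Use $(y,z)$ as coordinates on $M$ for $|z|<1$. The metric of $M$ and the tensor $F'(S)$ are smooth, and agree with those of the cylinder for $z\leq0$. Likewise $a$, which is $\mathcal U_z$ divided by the length of the gradient of $\mathcal U-\rho$, equals $\delta a_*$ times a smooth positive function which is $1$ for $z\leq0$. The derivatives of $\tau$ and $\log a_*$ are bounded by powers of $1/z$. Hence, by \eqref{eq:P},
$$
L\tau=aA_e\big(\cL\tau+O(z^{14})\big)\qquad\text{on }V.
$$
Note also that $|k|+|\nabla a|^2\leq C|\nabla a|\leq Ca(1+|\nabla\log a_*|)$. So after decreasing $z_0$ once more, Lemma \ref{lem:spiral} gives, in the metric of $M$,
\begin{equation}\label{eq:tau}
L\tau\leq-c\,a\mathcal E,\qquad
\big(a+|k|+|\nabla a|^2\big)|\nabla\tau|^2+a|\nabla^2\tau|^2\leq Ca\mathcal E.
\end{equation}

Since $\tau\geq c(\varrho^4+z^{12})$, there is $\tau_0>0$ such that $\tau>\tau_0$ wherever $\varrho\geq\varrho_0/2$ or $z\geq z_0/2$. Let $\chi\colon\R\to\R$ be smooth and concave, with $\chi'>0$ on $(-\infty,\tau_0)$ and $\chi=0$ on $[\tau_0,\infty)$. Then $\psi:=\chi\circ\tau$ extends by zero to a smooth function on the upper cap, with bounded derivatives up to order two. It is not constant, because $\inf\tau=0$. Put $\mathcal E':=a(\chi'\mathcal E+|\chi''||\nabla\tau|^2)$. By \eqref{eq:chain} and \eqref{eq:tau}, both inequalities in \eqref{eq:tau} hold with $\psi$ in place of $\tau$ and $\mathcal E'$ in place of $a\mathcal E$. Lemma \ref{lem:displacement} now shows that, for a small constant $t>0$, we have $S^{t\psi}\in\Gamma_m$ and
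\begin{equation}\label{eq:gain}
F(S^{t\psi})-F(S)\geq(ct-Ct^2)\,\mathcal E'\geq0
\end{equation}
on $V$. On the rest of the cap $S^{t\psi}=S$.

As $z\to0^+$, $\psi(y,z)$ converges to the smooth function $\psi_0(y):=\chi(\varrho^4)$. Let $\widetilde M$ be the union of the upper cap displaced by $t\psi e$, the wall $\{y\in\Sigma,\ -2\leq z\leq t\psi_0(y)\}$, and the lower cap of $M$. We check that $\widetilde M$ is smooth along the top edge of the wall. Above that edge it is given by $\rho=\mathcal U(y,z)$, where $z=z(y,\tilde z)$ is determined by the new height $\tilde z=z+t\psi(y,z)$. For small $t$ we have $|t\psi_z|\leq1/2$. So $z$ is comparable to $\tilde z-t\psi_0(y)$, and each derivative of $z(y,\tilde z)$ is bounded by a power of $1/z$. As $\mathcal U$ vanishes to infinite order at $z=0$, all derivatives of $\mathcal U(y,z(y,\tilde z))$ tend to zero at the edge. Thus $\widetilde M$ is $\C^\infty$, and agrees with the cylinder to infinite order along the closed wall.

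The caps of $\widetilde M$ are disjoint smooth graphs over $D$. So $\widetilde M$ is embedded, and its vertical tangent hyperplanes are those of the convex cylinder $\ol D\times\R$ which contains it. This is Condition S. On each vertical segment of the wall $f$ is constant. Over each point of $D$, the value of $f$ at the top is at least its value at the bottom, by \eqref{eq:gain} and the symmetry of $M$. Finally, the midpoints of the chords have the nonconstant height $-1+t\psi/2$. Hence the reflection of $\widetilde M$ in $e^\perp$ has all the required properties.
\end{proof}

\end{document}
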